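\documentclass[a4paper,abstract=true]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\lpg}{G^\dagger}
\newcommand{\SL}[2]{\operatorname{SL}(#1,#2)}
\newcommand{\PSL}[2]{\operatorname{PSL}(#1,#2)}
\newcommand{\PSU}[2]{\operatorname{PSU}(#1,#2)}
\newcommand{\Sz}[1]{\mathrm{Sz}(#1)}
\newcommand{\Ree}[1]{\mathrm{Ree}(#1)}
\let\setminus\smallsetminus
\addtokomafont{title}{\rmfamily}
\addtokomafont{section}{\rmfamily}
\swapnumbers
\theoremstyle{plain}
\newtheorem*{main}{Main Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\title{Two full translation groups of a unital\\ generate $\SL2{\FF_q}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
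  \noindent
  Let $G$ be generated by two translation groups of order~$q$, with
  different centers, in a unital of order~$q$. Grundh\"ofer, Stroppel
  and Van Maldeghem proved that $G$ is $\SL2{\FF_q}$, $\PSL2{\FF_q}$,
  a Suzuki group or a Ree group, and that $G$ is semi-regular off the
  block through the centers. We give a short proof of a sharper
  result: $G$ is always $\SL2{\FF_q}$, and that action is regular. The
  main step is a count which shows that the action is transitive.

  \medskip\noindent
  \textbf{Mathematics Subject Classification:} 05B30, 20B25, 51E05
\end{abstract}

\noindent
Grundh\"ofer, Stroppel and Van Maldeghem~\cite{GSV} studied the
group~$G$ generated by two translation groups of order~$q$ in a unital
of order~$q$ (the terminology is explained in
Section~\ref{sec:translations}). Their main theorem says that $q$ is a
prime power, that $G$ is isomorphic to $\SL2{\FF_q}$, to
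$\PSL2{\FF_q}$, or to a simple Suzuki group or a Ree group of degree
$q+1$, and that $G$ is semi-regular on the complement of the block
through the two centers. This note gives a simpler proof, which also
shows that only the first of these groups occurs.

\begin{main}
  Suppose that two points $\infty\ne o$ of a unital of order~$q$ are
  each the center of a translation group of order~$q$, and let $G$ be
  the group that these translations generate. Then $q$ is a prime
  power, $G\cong\SL2{\FF_q}$, and $G$ acts regularly on the set of
  points that are not on the block through $\infty$ and~$o$.
\end{main}

The hypothesis holds in every hermitian unital, and also in
non-classical unitals of orders~$4$ and~$8$, see~\cite{GSV16}
and~\cite{Moehler}. It is remarked in~\cite{GSV} that no example with
$G\cong\PSL2{\FF_q}$ and odd~$q$ seems to be known. By the Main Theorem
there is none.

The set-up in Section~\ref{sec:translations}, including the appeal to
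the classification of finite Moufang sets, comes from~\cite{GSV13}
and~\cite{GSV}; see~\cite{GSV} also for related work of Hering on
elations of projective planes. The plan of bounding $|G|$ from below by
geometry, and comparing the bound with that classification, was used by
Kantor~\cite{Kantor} and K.~Thas~\cite{Thas} for span-symmetric
generalized quadrangles. What makes this plan work for unitals is
Proposition~\ref{transitive}, which appears to have been overlooked. Its
proof is a quadratic count of a kind familiar in design theory. The
other tools are a standard transfer computation and Steinberg's
presentation of $\SL2{\FF_q}$. No result proved in~\cite{GSV} is used.

\section{Translations and Moufang sets}
\label{sec:translations}

Let $\UU$ be a \emph{unital} of order $q\ge2$, that is, a
$2$-$(q^3+1,q+1,1)$-design, and let $U$ be its point set. There are
$q^2$ blocks through each point. For $z\in U$, let $T_z$ be the group of
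those automorphisms of~$\UU$ that fix $z$ and all blocks through~$z$; its
elements are the \emph{translations} with center~$z$. Groups act from
the right, so $g^{-1}T_zg=T_{z^g}$ for every automorphism~$g$. We quote
one basic fact about translations \cite[1.3]{GSV13}: the group $T_z$
acts semi-regularly on $U\setminus\{z\}$. Thus $|T_z|\le q$, and in the
case of equality $T_z$ is regular on $C\setminus\{z\}$ for every block
$C$ through~$z$.

From now on, $\infty$ and $o$ are distinct points with
$|T_\infty|=|T_o|=q$. We write $B$ for the block joining them, and put
$G=\langle T_\infty,T_o\rangle$. The group $G$ leaves $B$ invariant and is
two-transitive on~$B$, because $|B|\ge3$. Hence, for every $z\in B$, the
group $T_z$ is conjugate to $T_\infty$ in~$G$; in particular, it is a
subgroup of order~$q$ in~$G$.

Let $Z$ be the kernel of the action of $G$ on~$B$, and let $\lpg=G/Z$.
For $z\in B$ the groups $Z$ and $T_z$ normalize each other and satisfy
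$Z\cap T_z=1$, so they commute elementwise. Therefore \emph{$Z$ is
central in~$G$}.

Each $T_z$ with $z\in B$ induces a normal subgroup of the stabilizer
$\lpg_z$ that is regular on $B\setminus\{z\}$, and these conjugate
subgroups generate~$\lpg$. One says that they form a \emph{Moufang set}
with \emph{little projective group}~$\lpg$. So the following theorem of
Suzuki~\cite{Suzuki}, Shult~\cite{Shult}, and Hering, Kantor and
Seitz~\cite{HKS} applies to~$\lpg$.

\begin{theo}\label{list}
  Let $L$ be the little projective group of a Moufang set with
  $q+1\ge3$ points. Then $L$ is permutation isomorphic to a group in the
  following table, in its usual two-transitive action. In each case, the
  stabilizer of two points is cyclic, of the order~$k$ shown.
  \[
    \renewcommand{\arraystretch}{1.2}
    \begin{array}{llll}
      & L & \text{degree } q+1 & k\\ \hline
      \mathrm{(a)} & \text{sharply two-transitive}
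        & q+1 \text{ a prime power} & 1\\
      \mathrm{(b)} & \PSL2{\FF_q}
        & q>3 \text{ a prime power} & (q-1)/\gcd(2,q-1)\\
      \mathrm{(c)} & \PSU3{\FF_{r^2}|\FF_r}
        & q=r^3,\ r>2 \text{ a prime power} & (r^2-1)/\gcd(3,r+1)\\
      \mathrm{(d)} & \Sz r & q=r^2,\ r=2^{2e+1}\ge8 & r-1\\
      \mathrm{(e)} & \Ree r & q=r^3,\ r=3^{2e+1}\ge3 & r-1
    \end{array}
  \]
\end{theo}

For the degrees and the two-point stabilizers, see
\cite[II.8, II.10.12]{Huppert} and \cite[XI.3, XI.13, XII.9]{HB}.

\section{Orbits outside the block}

The result of this section does not depend on~\ref{list}.

\begin{prop}\label{transitive}
  The group $G$ is transitive on $U\setminus B$. In particular, $q^3-q$
  divides~$|G|$.
\end{prop}

\begin{proof}
  Let $\cL$ be the set of blocks disjoint from~$B$. Consider an orbit
  $X\subseteq U\setminus B$ of~$G$ and a point $x\in X$. For each
  $z\in B$, the block through $x$ and $z$ consists of $z$ and the
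  $T_z$-orbit of~$x$. So the $q+1$ blocks that join $x$ to $B$ cover
  exactly $1+(q+1)(q-1)=q^2$ points of~$X$. Each of the other $|X|-q^2$
  points of $X$ lies on exactly one of the $q^2-q-1$ blocks of $\cL$
  through~$x$, and $x$ lies on all of them. Hence
  \[
    \sum_{C\in\cL,\ x\in C}|C\cap X|
    =(|X|-q^2)+(q^2-q-1)=|X|-q-1 .
  \]
  Summing over $x\in X$ gives
  \begin{equation}\label{square}
    \sum_{C\in\cL}|C\cap X|^2=|X|\,(|X|-q-1)<|X|^2 .
  \end{equation}

  Suppose that $Y\subseteq U\setminus B$ is a second orbit. The block
  joining $x\in X$ to $y\in Y$ belongs to~$\cL$: if it contained a point
  $z\in B$, then some element of $T_z$ would map $x$ to~$y$. Counting
  the pairs $(x,y)$, and then using the Cauchy--Schwarz inequality
  and~\eqref{square} for both orbits, we reach the contradiction
  \[
    |X|^2|Y|^2=\Bigl(\sum_{C\in\cL}|C\cap X|\,|C\cap Y|\Bigr)^2
    \le\sum_{C\in\cL}|C\cap X|^2\sum_{C\in\cL}|C\cap Y|^2
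    <|X|^2|Y|^2 .
  \]
  So the $q^3-q$ points of $U\setminus B$ form a single orbit.
\end{proof}

\section{The kernel and the little projective group}

Let $K=G_{\infty,o}$. Since $T_\infty$ is regular on
$B\setminus\{\infty\}$, we have $G_\infty=T_\infty\rtimes K$. The
quotient $K/Z$ is the cyclic group of order~$k$ in~\ref{list}.

\begin{lemm}\label{kernel}
  We have $\zeta^{q+1}=1$ for every $\zeta\in Z$.
\end{lemm}

\begin{proof}
  The group $K$ is abelian, because $Z$ is central and $K/Z$ is cyclic.
  Let $\pi\colon G_\infty\to K$ be the projection with
  kernel~$T_\infty$. Choose $w\in G$ with $\infty^w=o$, put
  $s_\infty=1$, and put $s_z=wt$ if $z=o^t$ with $t\in T_\infty$. Then
  $s_z$ maps $\infty$ to~$z$, for each $z\in B$. As $K$ is abelian, the
  transfer
  \[
    V\colon G\to K,\qquad
    V(g)=\prod_{z\in B}\pi\bigl(s_z\,g\,s_{z^g}^{-1}\bigr)
  \]
  is a homomorphism. For $t\in T_\infty$ all factors of $V(t)$ are
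  trivial, since $\pi(t)=1$ and $s_zt=s_{z^t}$ for $z\ne\infty$. The
  conjugates of $T_\infty$ generate~$G$, so $V$ is trivial. On the other
  hand, $\zeta\in Z$ is central and fixes every $z\in B$, so each of the
  $q+1$ factors of $V(\zeta)$ equals~$\zeta$.
\end{proof}

\begin{prop}\label{projectiveLine}
  The order $q$ is a prime power, and $\lpg$ is permutation isomorphic
  to $\PSL2{\FF_q}$ acting on the projective line.
\end{prop}

\begin{proof}
  We have $|G|=(q+1)\,q\,k\,|Z|$, so $q-1$ divides $k\,|Z|$
  by~\ref{transitive}. Every prime divisor of $|Z|$ divides $q+1$,
  by~\ref{kernel}. Thus every odd divisor of $q-1$ is coprime to $|Z|$,
  and therefore divides~$k$. This excludes cases (c) and~(e)
  of~\ref{list}, where $q-1$ has the odd divisor $r^2+r+1>k$, and
  case~(d), where $q-1$ itself is odd and larger than~$k$.

  In case~(a) we have $k=1$, and $q+1$ is a power of a prime~$p$. Then
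  $|Z|$ and its divisor $q-1$ are powers of~$p$ as well. Hence $q-1$
  divides $q+1$, and $q\in\{2,3\}$. The sharply two-transitive groups of
  degrees $3$ and $4$ are $\mathrm{S}_3=\PSL2{\FF_2}$ and
  $\mathrm{A}_4=\PSL2{\FF_3}$. In case~(b) there is nothing to prove.
\end{proof}

\section{Proof of the Main Theorem}

We use the rank one case of Steinberg's presentation
\cite[\S\,6, Theorem~9]{Steinberg}, which holds for all finite fields
without exception.

\begin{theo}\label{presentation}
  For $a\in\FF_q$, let
  $x_+(a)=\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$ and
  $x_-(a)=\left(\begin{smallmatrix}1&0\\a&1\end{smallmatrix}\right)$.
  The group $\SL2{\FF_q}$ is presented by these generators and the
  relations
  \[
    x_\pm(a)\,x_\pm(b)=x_\pm(a+b),\qquad
    w_\pm(c)\,x_\pm(a)\,w_\pm(c)^{-1}=x_\mp(-c^{-2}a)
  \]
  for $a,b,c\in\FF_q$ with $c\ne0$, where $w_\pm(c)$ abbreviates
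  $x_\pm(c)\,x_\mp(-c^{-1})\,x_\pm(c)$.
\end{theo}

By~\ref{projectiveLine} we may identify $B$ with the projective line
over~$\FF_q$, and $\lpg$ with $\PSL2{\FF_q}$. Two-transitivity allows us
to assume that the matrices $x_+(a)$ fix~$\infty$ and that the matrices
$x_-(a)$ fix~$o$. A point stabilizer in $\PSL2{\FF_q}$ has a normal
Sylow subgroup of order~$q$, and hence no other subgroup of that order.
So there are unique translations $\hat x_+(a)\in T_\infty$ and
$\hat x_-(a)\in T_o$ that act on $B$ like $x_+(a)$ and $x_-(a)$,
respectively. They exhaust $T_\infty$ and~$T_o$, and thus generate~$G$.

Substitute $\hat x_\pm$ for $x_\pm$ in the relations
of~\ref{presentation}. The resulting relations hold modulo~$Z$. The
matrix $w_\pm(c)$ is antidiagonal, so the corresponding element of $G$
interchanges $\infty$ and~$o$, and conjugation by it interchanges
$T_\infty$ and~$T_o$. Consequently, the two sides of any one relation lie
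both in $T_\infty$ or both in~$T_o$. Since these two groups meet $Z$
trivially, the relations hold in~$G$.

Therefore $G$ is a homomorphic image of $\SL2{\FF_q}$, which has order
$q^3-q$. By~\ref{transitive}, the group $G$ is transitive on the $q^3-q$
points of $U\setminus B$. It follows that $G\cong\SL2{\FF_q}$, and that
$G$ is regular on $U\setminus B$. \qed

\section{Comparison with the earlier proof}

Both proofs rest on the semi-regularity of translation groups and on the
classification of finite Moufang sets. The latter is a deep theorem,
although it is independent of the classification of finite simple groups.

In~\cite{GSV}, each family in~\ref{list} is then treated separately. The
sharply two-transitive case uses Zassenhaus' classification of finite
nearfields and automorphisms of extraspecial groups. The other cases use
the Schur multipliers of all four families, with extra arguments for
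$\PSL2{\FF_4}$, $\PSL2{\FF_9}$, $\Sz8$ and $\Ree3$. Point stabilizers are
controlled there by writing elements as products of two translations,
which requires information on conjugacy classes and subgroups in each
family.

Here \ref{transitive} and~\ref{kernel} reduce the discussion of the
families to the divisibility argument in~\ref{projectiveLine}, for which
the table in~\ref{list} suffices. Steinberg's presentation takes the
place of the Schur multiplier of $\PSL2{\FF_q}$, the other multipliers
are not needed, and semi-regularity follows by comparing orders.

\end{document}
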